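\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title[Solitary anti-plane shear equilibria]{Uniqueness and a sharp broadening criterion for solitary anti-plane shear equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hogancamp constructed global curves of localized anti-plane shear equilibria in a strip and gave sufficient conditions for them to broaden along a sequence. Under weaker hypotheses, we prove that the whole curve converges, after translation, to a single front, and that each load carries finitely many positive localized equilibria. For forces monotone in the load, we determine the loads that occur up to a finite set. For a harmonic force, the curve is an analytic graph over the amplitude. An explicit integral then decides whether it broadens or its strain reaches the ellipticity threshold, and the limiting load is explicit. For uniformly elliptic Yeoh materials this curve contains every positive localized equilibrium. An example shows that this can fail for other forces.
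\end{abstract}
\maketitle

\section{Introduction}
Our aim is to describe the positive localized equilibria of a clamped elastic slab in anti-plane shear. Hogancamp \cite{H} continued the small ones to a global curve. For one class of materials and forces (Model I), he showed that the curve \emph{broadens}: some sequence of its points converges, after translation, to a front. For another (Model II), he showed that ellipticity is lost.

These results leave several questions. Does the curve itself have a limit, and at which load? What separates the two kinds of behavior? Which loads carry equilibria, and does the curve contain all of them? We address these questions using a sign property of the configurational force along curves where two monotone solutions cross.

\subsection{The problem}
On $\Omega=\R\times(-\frac\pi2,\frac\pi2)$, the displacement of a generalized neo-Hookean solid satisfies
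\begin{equation}\label{eq}
\nabla\cdot\big(\W'(|\nabla u|^2)\nabla u\big)=b(u,\lambda)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
Throughout, as in \cite{H}, $\W$ and $b$ are real analytic, $b$ is odd in $z$, and
\[
\W(q)=q+c_1q^2+c_2q^3+O(q^4),\qquad b(z,\lambda)=(\lambda-1)z+b_1z^3+O(z^5),\qquad c_1<0,\quad b_1\le0 .
\]
The shear stress and the complementary energy are
\[
\tau(\gamma)=\gamma\W'(\gamma^2),\qquad G(\gamma)=\gamma\tau(\gamma)-\tfrac12\W(\gamma^2)=\int_0^\gamma t\,\tau'(t)\,dt .
\]
Let $\gamma_e$ be the first positive zero of $\tau'$, with $\gamma_e=\infty$ if there is none. A \emph{solution} is a classical solution with $\sup|\nabla u|<\gamma_e$.

A \emph{pulse} is a positive solution that tends to $0$ as $|x|\to\infty$, is even in $x$ and $y$, and has $u_x<0$ for $x>0$ and $u_y<0$ for $y>0$. Its \emph{amplitude} is $u(0,0)$. For $\lambda>0$, every positive decaying solution is a translate of a pulse (Lemma~\ref{planes}). We write $\cS$ for the set of pulses $(u,\lambda)$ with $\lambda>0$, and $\cC_\loc\subset\cS$ for the curve of small pulses in Theorem~\ref{local}.

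A \emph{front} is a positive solution $\varphi$ with $\varphi_x<0$ that tends to $0$ as $x\to\infty$. Its limit $U(y)$ as $x\to-\infty$ is a positive $x$-independent solution.

Put $f=-b(\cdot,\lambda)$ and $F(z)=\int_0^zf$. The energy of a cross section $V\in H^1_0(-\frac\pi2,\frac\pi2)$ and the \emph{Maxwell load} are
\[
E(V)=E_\lambda(V)=\int\Big(\tfrac12\W(V'^2)-F(V)\Big)\,dy,\qquad \lambda_*=\sup\{\lambda>0:\inf E_\lambda<0\}.
\]
Our general hypothesis is that, for some $\xi_1,K>0$,
\begin{equation}\label{H}\tag{H}
\tau'\ge\xi_1,\qquad\text{and}\qquad \lambda+\|V\|_\infty\le K\ \text{ whenever }\lambda>0,\ V\ne0,\ E_\lambda(V)\le0 .
\end{equation}

Model I requires $\tau'>\xi_1$, $\W(q)\ge q+c_1q^2+c_2q^3$ with $c_2>0$, and $b(z,\lambda)\ge(\lambda-1)z+b_1z^3$ for $z\ge0$. It implies \eqref{H}. Indeed, the Poincar\'e and H\"older inequalities give $2E_\lambda(V)\ge c_2\|V'\|_6^6-C\|V'\|_6^4$, which bounds $\|V\|_\infty$ when $E_\lambda(V)\le0$. Then $\W\ge0$ gives $\lambda\le1+\frac12|b_1|\|V\|_\infty^2$.

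\subsection{Main results}
The first result strengthens \cite[Theorem 1.1]{H}.

\begin{theorem}[General forces]\label{T1}
Assume \eqref{H}. Then $\cS$ is bounded in $C^{3+\alpha}_{\rm b}(\overline\Omega)\times\R$, analytic continuation of $\cC_\loc$ gives a curve $\cC=\{(u(s),\lambda(s)):s>0\}\subset\cS$, and the following hold.
\begin{enumerate}[label=(\alph*),font=\upshape]
\item \textup{(Uniqueness)} A pulse is determined by its load and amplitude. Each $\lambda>0$ carries at most finitely many pulses.
\item \textup{(Broadening of the whole curve)} The limit $\lambda_\infty=\lim_{s\to\infty}\lambda(s)$ exists and lies in $(0,\lambda_*]$. Up to translation there is exactly one front $\varphi$ at this load, and for some $L(s)\to\infty$,
\[
u(s)(\cdot+L(s),\cdot)\longrightarrow\varphi\quad\text{in }C^3_\loc(\overline\Omega)\text{ as }s\to\infty .
\]
\item \textup{(Range of $\lambda$)} There is no pulse with $\lambda\ge\lambda_*$. If $b_\lambda(z,\lambda)>0$ for $z>0$, then there is a pulse for all but finitely many $\lambda\in(0,\lambda_*)$.
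\end{enumerate}
\end{theorem}

For the harmonic force $b=(\lambda-1)z$ we need no global hypothesis on $\W$. For $0<\gamma<\gamma_e$ set
\begin{equation}\label{I}
I(\gamma)=\int_0^\gamma\frac{\big(t\tau(t)-\W(t^2)\big)\,\tau'(t)}{\sqrt{2G(\gamma)-2G(t)}}\,dt .
\end{equation}
Since $c_1<0$, this is negative for small $\gamma$.

\begin{theorem}[Harmonic force]\label{T2}
Let $b(z,\lambda)=(\lambda-1)z$.
\begin{enumerate}[label=(\alph*),font=\upshape]
\item \textup{(Parameterization)} Every $(u,\lambda)\in\cS$ has $\lambda<1$ and is determined by the single number $a=\sqrt{1-\lambda}\,u(0,0)$. The connected component $\cC$ of $\cS$ containing $\cC_\loc$ is a real-analytic curve $\{(u_a,\lambda(a)):0<a<\bar a\}$.
\item \textup{(Broadening)} Suppose that $I$ has a zero in $(0,\gamma_e)$, and let $\gamma_*$ be the first. Then $\bar a=\sqrt{2G(\gamma_*)}$ and $|\nabla u_a|<\gamma_*$. The loads on $\cC$ fill exactly the interval $(0,\lambda_\infty)$, where
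\begin{equation}\label{linf}
\lambda_\infty=1-\bigg(\frac2\pi\int_0^{\gamma_*}\frac{\tau'(t)\,dt}{\sqrt{2G(\gamma_*)-2G(t)}}\bigg)^2 .
\end{equation}
As $a\to\bar a$ we have $\lambda(a)\to\lambda_\infty$ and $\sup_\Omega|u_a(x,y)-\varphi(|x|-L(a),y)|\to0$, where $\varphi$ is a front and $L(a)\to\infty$.
\item \textup{(Loss of ellipticity or blowup)} If $I$ has no zero in $(0,\gamma_e)$, then $\max|\nabla u_a|\to\gamma_e$ as $a\to\bar a$.
\item \textup{(Completeness)} Under \eqref{H}, case \textup{(b)} occurs, and $\cC=\cS$ if and only if $\lambda_\infty=\lambda_*$.
\item \textup{(Monotonicity of $\lambda$)} In case \textup{(b)}, if $\max\tau'\le\frac{10}3\min\tau'$ on $[0,\gamma_*]$, then $\lambda(a)$ is strictly increasing.
\end{enumerate}
\end{theorem}

Model II assumes $q\W'(q)<\W(q)$, which makes the integrand in \eqref{I} negative. Parts (b) and (c) show that, for a harmonic force, only the sign of the integral matters.

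\begin{corollary}[Yeoh materials]\label{Yeoh}
Let $\W=q+c_1q^2+c_2q^3$ and $b=(\lambda-1)z$. If $3c_1^2\ge5c_2$, then $\cC$ loses ellipticity. If $3c_1^2<5c_2$, then $\cC=\cS$, this curve broadens, and $\lambda_*$ is given by \eqref{linf}. In that case a load $\lambda>0$ carries a pulse if and only if $\lambda<\lambda_*$. If $2c_1^2\le c_2$, it carries exactly one.
\end{corollary}

One might hope that in Model I the set $\cS$ is always a single curve with one pulse for each $\lambda\in(0,\lambda_*)$. This is false.

\begin{theorem}[Nonuniqueness]\label{T3}
There are $\W$ and $b$ satisfying the assumptions of Model I, with $b_\lambda=z$, for which $\lambda_\infty<\lambda_*$, $\cC\ne\cS$, and all but finitely many $\lambda\in[2,3]$ carry at least two pulses.
\end{theorem}

We have not decided whether $\lambda(a)$ is monotone for Yeoh materials with $\frac12<c_1^2/c_2<\frac53$, or whether exceptional loads really occur in Theorem~\ref{T1}(c).

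\subsection{History}
The small pulses are due to Chen, Walsh, and Wheeler \cite{CWWc}. Hogancamp \cite{H,Ht} continued them using the global theory of \cite{CWWs}. Global curves of odd fronts were constructed in \cite{CWWf} when $b_1+2c_1>0$.

Holzmann and Kielh\"ofer \cite{HK} parameterized positive branches by amplitude for semilinear equations on bounded symmetric planar domains. Our nodal argument follows their idea and that of \cite{DGP}. Lemma~\ref{cross} is a form of the classical Weierstrass excess formula. Uniqueness of fronts in cylinders is well known for semilinear equations \cite{BN2,V}, and we include a short proof of the version we need. Variational constructions based on the cross-sectional energy appear in \cite{AM,DR}.

\subsection{Preliminaries}
Let $w(p)=\frac12\W(|p|^2)$, $\sigma=\nabla w$, and $A=D^2w$. The eigenvalues of $A(p)$ are $\tau'(|p|)$ and $\tau(|p|)/|p|$, so $w$ is strictly convex on $\{|p|<\gamma_e\}$. Equation \eqref{eq} reads $\nabla\cdot\sigma(\nabla u)+f(u)=0$.

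We also study it on $\Omega_h=\R\times(-h,h)$, with the same terminology. We always assume that
\begin{equation}\label{sub}
f'(0)<(\pi/2h)^2,
\end{equation}
which for $h=\pi/2$ means $\lambda>0$.

Odd reflection across the walls extends a solution to an entire one. By elliptic regularity, it is real analytic and has bounded derivatives of all orders. These bounds are uniform over a \emph{controlled} family, by which we mean one with $\lambda$ and $h$ bounded and $|\nabla u|\le\gamma'$ for a fixed $\gamma'<\gamma_e$.

The difference $d$ of two solutions satisfies
\begin{equation}\label{diff}
\nabla\cdot(\bar A\nabla d)+\bar fd=0,
\end{equation}
where $\bar A$ and $\bar f$ are averages of $A$ and $f'$ along segments. The strong maximum principle and the Hopf lemma therefore apply wherever $d$ has one sign, and likewise to $u_x$ and $u_y$. In particular a pulse has $u_y\ne0$ on the walls, and its trace $T=u(0,\cdot)$ satisfies
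\begin{equation}\label{trace}
\tau(T')'+f(T)=-\W'(T'^2)\,u_{xx}(0,\cdot)>0\qquad\text{in }(-h,h).
\end{equation}

\subsection{Plan of the article}
Section~\ref{S2} concerns small loads. Section~\ref{S3} contains the crossing lemma and the uniqueness theorem. Section~\ref{S4} treats compactness, existence, and estimates on $\lambda$. The main results are proved in Section~\ref{S5}. Three standard consequences of the maximum principle are collected in Appendix~\ref{App}.

\section{Local bifurcation}\label{S2}
We use the following result of \cite[Theorem 3.1]{CWWc} and \cite[Theorems 2.1 and 2.2]{H}. Its proof depends only on the expansions of $\W$ and $b$.

\begin{theorem}\label{local}
There is a continuous curve $\cC_\loc=\{(u^\epsilon,\epsilon^2):0<\epsilon<\epsilon_0\}\subset\cS$ that tends to $(0,0)$ as $\epsilon\to0$. It contains every $(u,\lambda)\in\cS$ for which $\|u\|_{C^{3+\alpha}}+\lambda$ is sufficiently small.
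\end{theorem}

The next lemma adapts the test function argument of \cite[Section 4.3]{H}.

\begin{lemma}[Small loads]\label{small}
If $(u_n,\lambda_n)\in\cS$ is controlled and $\lambda_n\to0$, then $u_n\to0$ in $C^{3+\alpha}_{\rm b}(\overline\Omega)$.
\end{lemma}
\begin{proof}
By interpolation it suffices to show that $u_n(0,0)\to0$. If not, then for any small $\delta>0$, translates of a subsequence converge to a solution $v$ with $\lambda=0$ and $v(0,0)=\delta$. For $x\ge0$ it is nonnegative, nonincreasing in $x$ and $|y|$, and small in $C^1$.

Let $m(x)=\int\W'(|\nabla v|^2)v_x\cos y\,dy\le0$. The equation gives
\[
m'=\int(\W'-1)|v_y\sin y|\,dy-\int(f(v)-v)\cos y\,dy\le c_1\int|v_y|^3|\sin y|\,dy+Cv(x,0)^5 .
\]
By H\"older's inequality, $v(x,0)^3\le C\int|v_y|^3|\sin y|\,dy$. For small $\delta$, therefore, $m$ is negative and nonincreasing on $(0,\infty)$. This contradicts $\int_0^\infty|m|\le C\iint_{x>0}|v_x|\le C\delta$.
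\end{proof}

\section{Global bifurcation}\label{S3}
\subsection{A conserved quantity}
For $i=1,2$ let
\[
J^i(u)=\big(w(\nabla u)-F(u)\big)e_i-\partial_iu\;\sigma(\nabla u).
\]
Both fields are divergence free when $u$ is a solution. The field $J^1(V)$ is also divergence free for \emph{every} function $V(y)$. For a solution, the flux
\[
\mathcal H=\int\big(w(\nabla u)-\W'(|\nabla u|^2)u_x^2-F(u)\big)\,dy
\]
of $J^1$ through a cross section is independent of $x$. It vanishes for pulses and fronts, and so
\begin{equation}\label{zero}
E(T)=0\quad\text{for a pulse},\qquad E(U)=0\quad\text{for a front}.
\end{equation}

\begin{lemma}[Crossing]\label{cross}
Let $D$ be an open subset of a strip $\Omega_h$. Let $u_1,u_2$ be analytic near $\overline D$, with $|\nabla u_j|<\gamma_e$, $\nabla\cdot J^i(u_j)=0$, and $\partial_iu_j\le0$ on $\overline D$. Suppose that $d=u_1-u_2$ is positive in $D$ and zero on $\partial D$. Then
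\[
m(x)=\int_{\{y:(x,y)\in D\}}\big(J^i(u_1)-J^i(u_2)\big)\cdot e_1\,dy
\]
satisfies $m(\infty)\ge m(-\infty)$. The inequality is strict if $\nabla d\neq0$ and $\partial_i(u_1+u_2)<0$ at some point of $\partial D$.
\end{lemma}
\begin{proof}
Write $p_j=\nabla u_j$ and $\mathcal E(p,p')=w(p')-w(p)-\sigma(p)\cdot(p'-p)$, which is positive for $p\ne p'$. Where $d=0$, expanding both sides shows that
\[
\big(J^i(u_1)-J^i(u_2)\big)\cdot\nabla d=-\partial_iu_1\,\mathcal E(p_1,p_2)-\partial_iu_2\,\mathcal E(p_2,p_1)\ge0 .
\]
By analyticity, $\partial D$ is locally a finite union of points and rectifiable arcs. At points with $\nabla d\ne0$ the outer normal is $-\nabla d/|\nabla d|$, and at the other points the two fields agree. Apply the divergence theorem in $D\cap\{x_1<x<x_2\}$.
\end{proof}

\begin{corollary}[Energy below a solution]\label{calib}
Let $0<l\le h$. Let $V$ be continuous and piecewise analytic on $[-l,l]$, positive in $(-l,l)$, with $V(\pm l)=0$ and $\sup|V'|<\gamma_e$. Then $E(V)>0$ in each of these cases:
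\begin{enumerate}[label=(\roman*),font=\upshape]
\item $V\le T$ and $V\not\equiv T$, where $T$ is the trace of a pulse $u$ on $\Omega_h$;
\item $V<U$ in $(-l,l)$, where $U$ is the limit of a front $u$ on $\Omega_h$.
\end{enumerate}
\end{corollary}
\begin{proof}
Use Lemma~\ref{cross} with $i=1$, $u_1=V$, $u_2=u$, and $D=\{|y|<l,\ V>u\}$, intersected with $\{x>0\}$ in case (i). The horizontal lines where $V$ is not analytic contribute nothing, because $J^1(V)$ is horizontal. Here $m(-\infty)=0$ and $m(\infty)=E(V)$. The two graphs cross at points where $u_x<0$, so the inequality is strict.
\end{proof}

\begin{lemma}[Uniqueness of fronts]\label{front}
For given $\lambda$ there is at most one front on $\Omega$, up to translation.
\end{lemma}
\begin{proof}
Let $\varphi_1,\varphi_2$ be fronts with limits $U_1,U_2$, where $U_1(0)\le U_2(0)$. Each $U_j$ is even, has $U_j'\neq0$ for $y\ne0$, and satisfies $G(|U_j'|)+F(U_j)=F(U_j(0))$. If $U_1(0)<U_2(0)$, it follows that $F(U_1(0))<F(U_2(0))$. Then $U_2$ is steeper at every common height, so $U_1<U_2$. Otherwise $U_1=U_2$.

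Translate so that $d=\varphi_1-\varphi_2$ vanishes at the origin. If $d\not\equiv0$, then it changes sign. By the Hopf lemma, $D=\{d>0\}$ has a boundary point in $\Omega$ with $\nabla d\ne0$. In both of the cases above $m(\pm\infty)=0$, contradicting Lemma~\ref{cross}.
\end{proof}

\subsection{Nodal properties and uniqueness}
\begin{theorem}\label{amp}
Fix $\lambda$. Pulses $u_1$ on $\Omega_{h_1}$ and $u_2$ on $\Omega_{h_2}$ with the same amplitude coincide, and $h_1=h_2$.
\end{theorem}
\begin{proof}
Let $h_1\le h_2$ and suppose that $d=u_1-u_2\not\equiv0$ on $\Omega_{h_1}$. This function is even in both variables and nonpositive on the walls. Since $d(0,0)=0$, it takes both signs in every neighborhood of the origin. By analyticity, there are components $D_+$ of $\{d>0\}$ and $D_-$ of $\{d<0\}$ with the origin in their closures.

We claim that any nodal domain $D$ with $d=0$ on $\partial D$ contains a Jordan curve surrounding the origin. If $D$ missed a coordinate axis, then by symmetry we could take it to lie in $\{x>0\}$ or in $\{y>0\}$. Both pulses decrease there in the corresponding direction $e_i$. As $d$ changes sign in this half of the strip, the Hopf lemma gives an interior point of the half strip that lies on $\partial D$ and has $\nabla d\neq0$. But $m(\pm\infty)=0$, contradicting Lemma~\ref{cross} (with $u_1,u_2$ exchanged if $d<0$ in $D$).

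So $D$ meets both axes, and hence it is invariant under both reflections. It contains a simple arc through the first quadrant that joins the two axes, and the four reflections of this arc form the desired curve.

The claim applies to $D_+$ and gives a curve $\Gamma_+$. Then $D_-$ lies inside $\Gamma_+$, so the claim gives a curve $\Gamma_-\subset D_-$. This curve separates the origin from $\Gamma_+$, which is impossible because $D_+$ is connected. Thus $d\equiv0$, and positivity forces $h_1=h_2$.
\end{proof}

\begin{proposition}[Analytic dependence]\label{ift}
The set $\mathcal O$ of pairs $(\lambda,a)$ for which some strip satisfying \eqref{sub} carries a pulse of amplitude $a$ is open. The half-width $h(\lambda,a)$ and the pulse, rescaled in $y$ to $\Omega$, are real analytic on $\mathcal O$.
\end{proposition}
\begin{proof}
Write $u(x,y)=\hat u(x,\pi y/2h)$, with $\hat u$ in the space of decaying $C^{3+\alpha}_{\rm b}$ functions that are even in both variables and vanish on $\partial\Omega$. We apply the analytic implicit function theorem, with unknowns $(\hat u,h)$, to the equation together with the condition $\hat u(0,0)=a$.

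The limiting operator at infinity is $\Delta+f'(0)$ on $\Omega_h$, which is invertible by \eqref{sub}. The linearization is therefore Fredholm of index zero, as in \cite[Section 2.2]{H}.

Let $(\dot u,\dot h)$ be in its kernel. In the original variables, $v=\dot u-(\dot h/h)yu_y$ is even, decays, and satisfies
\[
\nabla\cdot(A(\nabla u)\nabla v)+f'(u)v=0,\qquad v(0,0)=0,\qquad v=\dot h\,|u_y|\ \text{ on the walls}.
\]
It is analytic up to the walls, and we may assume $\dot h\le0$. With $\psi=-\partial_iu$, the field $A(\psi\nabla v-v\nabla\psi)$ is divergence free. On $\{v=0\}$, its inner product with $\nabla v$ is $\psi\,A\nabla v\cdot\nabla v$. So the proofs of Lemma~\ref{cross} and Theorem~\ref{amp} apply with this field in place of $J^i(u_1)-J^i(u_2)$, and they give $v\equiv0$. Hence $\dot h=0$ and $\dot u=0$.

The nearby solutions are positive, by the Hopf lemma on a large rectangle and Lemma~\ref{tail} outside it. They are pulses by Lemma~\ref{planes}. By Theorem~\ref{amp} they are the only pulses with the given $(\lambda,a)$.
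\end{proof}

\section{Compactness and bounds on the loading parameter}\label{S4}
\subsection{Compactness at a fixed load}
Under \eqref{H}, equation \eqref{zero} bounds the loads and amplitudes of all pulses. Since $G(\gamma)\ge\xi_1\gamma^2/2$, Lemma~\ref{P} then shows that $\cS$ is controlled.

The following is a version of \cite[Lemma 6.3]{CWWs}. Here $\delta$ is the constant of Lemma~\ref{tail}, which is smaller than every amplitude in question.

\begin{lemma}[Pulse or front]\label{split}
Let $(u_n,\lambda_n)\in\cS$ be controlled, with $\lambda_n\to\lambda>0$. Define $L_n>0$ by $u_n(L_n,0)=\delta$. If $L_n$ is bounded, a subsequence of $u_n$ converges in $C_{\rm b}^{3+\alpha}$ to a pulse. If $L_n\to\infty$, a subsequence of $u_n(\cdot+L_n,\cdot)$ converges in $C^3_\loc$ to a front with $\varphi(0,0)=\delta$.
\end{lemma}
\begin{proof}
By Lemma~\ref{tail}, $u_n\le Ce^{-\epsilon(x-L_n)}$ for $x\ge L_n$. Now use the Arzel\`a--Ascoli theorem and the strong maximum principle.
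\end{proof}

\begin{proposition}\label{finite}
Under \eqref{H}, each $\lambda>0$ carries at most finitely many pulses.
\end{proposition}
\begin{proof}
It suffices to show that these pulses form a compact set. Their amplitudes then form a compact set, which is the zero set of the analytic function $h(\lambda,\cdot)-\pi/2$ on an open subset of $\R$. It cannot contain a component of that open set, so it is finite.

If compactness fails, Lemma~\ref{split} gives pulses $u_n$ and a front, all with the same load. Let $T_n$ be their traces and $U$ the limit of the front. By \eqref{zero} and Corollary~\ref{calib}, neither $T_n>U$ nor $T_n<U$ can hold throughout $(-\frac\pi2,\frac\pi2)$. We show that one of them does hold for some $n$.

Along a subsequence, $u_n$ converges locally to a solution $u_\infty$, and $u_\infty\ge U$ by monotonicity. If $u_\infty\not\equiv U$, the strong maximum principle and the Hopf lemma give $T_n>U$ for large $n$.

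Suppose then that $u_\infty\equiv U$. Put $\epsilon_n=-\partial_xu_n(1,0)$ and $\psi_n=-\partial_xu_n/\epsilon_n$. These are positive solutions of the linearized equations in the half strip $\{x>0\}$, and they vanish on its boundary. They are locally bounded by the Harnack inequality and the Carleson estimate \cite{CFMS}. (The zeroth order term is removed by dividing locally by a positive solution.) After reflection, a subsequence converges in $C^2_\loc$ to a positive solution $\psi$ of
\[
\omega\psi_{xx}+\mathcal L\psi=0,\qquad \omega=\W'(U'^2),\qquad \mathcal L=\partial_y\big(\tau'(U')\partial_y\big)+f'(U),
\]
with zero boundary values.

Let $-\mathcal L\chi_j=\nu_j\omega\chi_j$ be the Dirichlet eigenpairs, with $\nu_1<\nu_2<\cdots$ and $\chi_1>0$. The coefficients $k_j(x)=\int\omega\psi\chi_j\,dy$ satisfy
\[
k_j''=\nu_jk_j,\qquad k_j(0)=0,\qquad |k_j|\le C_jk_1 .
\]
Positivity of $k_1$ gives $\nu_1\ge0$. Comparing growth rates then gives $k_j\equiv0$ for $j\ge2$. Thus $\psi_x(0,\cdot)=\beta\chi_1$ with $\beta>0$.

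By \eqref{trace}, $d_n=T_n-U$ satisfies $\mathcal L_nd_n=\epsilon_n(\beta\omega\chi_1+o(1))$, where the coefficients of $\mathcal L_n$ converge to those of $\mathcal L$. Along a subsequence, $d_n/(\epsilon_n+\|d_n\|_\infty)$ converges in $C^1$ to a function $d$ with
\[
\mathcal Ld=t\beta\omega\chi_1,\qquad t\ge0,\qquad t+\|d\|_\infty=1 .
\]
In particular $d\neq0$. Since $\nu_j>0$ for $j\ge2$, it is a multiple of $\chi_1$. As $\chi_1'(\pm\frac\pi2)\neq0$, the function $d_n$ has a strict sign for large $n$.
\end{proof}

\subsection{Existence below the Maxwell load}
\begin{lemma}\label{few}
Assume \eqref{H} and that $b_\lambda>0$ for $z>0$. For each $\lambda_0>0$, only finitely many loads $\lambda\ge\lambda_0$ carry a front.
\end{lemma}
\begin{proof}
Let $U$ solve $\tau(U')'+f(U)=0$ with $U(0)=a$ and $U'(0)=0$. The equations $U(\frac\pi2)=E_\lambda(U)=0$ define a real-analytic set of pairs $(\lambda,a)$. Its part with $\lambda\ge\lambda_0$ and $U>0$ is compact, by \eqref{H} and Lemma~\ref{tail}.

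Near a point of this part, the set is connected by piecewise analytic paths on which $U>0$. Since $U$ is a critical point of $E_\lambda$, along such a path
\[
0=\frac{d}{dt}E_\lambda(U)=\dot\lambda\int\!\!\int_0^{U(y)}b_\lambda(z,\lambda)\,dz\,dy .
\]
So $\lambda$ is locally constant and takes finitely many values. Now use \eqref{zero}.
\end{proof}

Let $\cJ(u)=\iint\big(w(\nabla u)-F(u)\big)\,dx\,dy$ be the total energy.

\begin{proposition}\label{exist}
Assume \eqref{H}, and let $\lambda>0$ carry no front. Let $\bar U$ be a positive $x$-independent solution, or a positive constant with $f(\bar U)\le0$. Let $\psi$ be a Lipschitz function with bounded support that vanishes on $\partial\Omega$ and satisfies $0\le\psi\le\bar U$ and $\cJ(\psi)<0$. Then there is a pulse $u\le\bar U$ with $\cJ(u)\le\max_{0\le t\le1}\cJ(t\psi)$.
\end{proposition}
\begin{proof}
\emph{Truncation.} Choose $\Gamma$ larger than $\|\nabla\psi\|_\infty$ and $\|\bar U'\|_\infty$, and such that $G(\Gamma)$ exceeds the oscillation of $F$ on $[0,\max\bar U]$. Modify $\tau$ smoothly on $[\Gamma,\infty)$ so that $\tau'$ lies between two positive constants. Replace $f(z)$ by $f(\min\{z_+,\bar U\})$. Let $R_L=\Omega\cap\{|x|<L\}$ with $L$ large. The modified functional is $C^1$ and coercive on $H_0^1(R_L)$. It satisfies the Palais--Smale condition because $\sigma$ is uniformly monotone.

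It is also bounded below near $0$ by a positive multiple of $\|\nabla u\|_2^2$. To see this, fix a small $r$ and write $\nabla u=p_0+p_1$, where $p_0=\nabla u\,1_{\{|\nabla u|\le r\}}$. Pairing $\nabla u$ with $\nabla(-\Delta)^{-1}u$ gives
\[
\|u\|_2\le\|p_0\|_2+C_L\|p_1\|_{3/2}=\|p_0\|_2+o(\|\nabla u\|_2),
\]
since the measure of $\{p_1\ne0\}$ tends to zero with $\|\nabla u\|_2$. Also $w(p_0)\ge\frac12(1-Cr^2)|p_0|^2$ and $w(p_1)\ge C^{-1}|p_1|^2$, while the modified $F$ is at most $\frac12(1-\lambda)_+z^2+Cz^4$. The lower bound follows.

\emph{Solutions on rectangles.} The mountain pass theorem gives a critical point $u_L$ with critical value in $(0,\max_t\cJ(t\psi)]$. Testing with $(u_L)_-$ and $(u_L-\bar U)_+$ shows that $0\le u_L\le\bar U$. Odd reflection in all four sides gives a smooth doubly periodic solution, so $|\nabla u_L|<\Gamma$ by Lemma~\ref{P}. Thus $u_L$ solves the original equation. It is positive, and it is even and monotone by Lemma~\ref{planes}.

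\emph{Passage to the limit.} Evaluating the flux at $x=L$ gives $\mathcal H_L=-\int G(|\partial_xu_L(L,y)|)\,dy\le0$. Monotonicity and the uniform bounds give
\[
0<\cJ(u_L)=2L\mathcal H_L+\iint_{R_L}\W'\,(\partial_xu_L)^2\le2L\mathcal H_L+C .
\]
Hence $\mathcal H_L\to0$. By Lemma~\ref{tail}, there is $x_L\in(0,L)$ with $u_L(x_L,0)=\delta$, and $u_L\le Ce^{-\epsilon(x-x_L)}$ for $x_L\le x\le L$.

If $L-x_L$ stayed bounded along a sequence, we would obtain a positive solution on a half strip with $u=u_x=0$ at its end, contrary to the Hopf lemma. So $L-x_L\to\infty$. If $x_L$ were unbounded, translates of $u_L$ would therefore converge to a front. Thus $x_L$ is bounded, and a subsequence of $u_L$ converges to a pulse. The energies converge by the exponential bound.
\end{proof}

\subsection{The harmonic force}\label{harm}
Let $b=-\mu z$ with $\mu=1-\lambda$. A pulse has $\mu>0$ by \eqref{grad}. The change of variables $u\mapsto\sqrt\mu\,u(\cdot/\sqrt\mu)$ preserves gradients. It turns $\cS$ into the set of pulses of the single equation
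\begin{equation}\label{norm}
\nabla\cdot\sigma(\nabla u)+u=0
\end{equation}
on the strips with $h=\frac\pi2\sqrt\mu<\frac\pi2$. The new amplitude is the number $a$ of Theorem~\ref{T2}.

For $0<c<G(\gamma_e)$, let $V_c$ be the even positive arch of the $x$-independent solution of \eqref{norm} with $G(|V_c'|)+\frac12V_c^2=c$. Write $\hat\tau=\tau\circ G^{-1}$, so that $\hat\tau'=1/G^{-1}$, and set
\[
\cA(c)=\int_0^{\sqrt{2c}}\hat\tau\big(c-\tfrac12z^2\big)\,dz,\qquad \rho(c)=\frac{\cA(c)}c .
\]
With $\gamma=G^{-1}(c-\frac12z^2)$, the half-width of $V_c$ is $\ell(c)=\int dz/\gamma=\cA'(c)$. Its energy density is $\gamma\tau(\gamma)-c$. Integration by parts gives $\int z^2\gamma^{-1}\,dz=\cA(c)$, and so
\begin{equation}\label{EV}
E(V_c)=2(\cA-c\ell)=-2c^2\rho'(c)=-\int_0^{\sqrt{2c}}N(\gamma)\,dz=-I(G^{-1}(c)),\qquad N(\gamma)=\tau(\gamma)-\frac{\W(\gamma^2)}\gamma .
\end{equation}

\begin{lemma}\label{rho}
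Suppose that \eqref{norm} has a pulse on $\Omega_h$ with amplitude $a$, and that $c=a^2/2<G(\gamma_e)$. Then
\[
\rho'(c)<0,\qquad \rho(c)<h,\qquad \rho(c)<\rho(c')\ \text{ for all }0<c'<c .
\]
\end{lemma}
\begin{proof}
By \eqref{trace}, $P(y)=G(|T'|)+\frac12T^2$ decreases strictly on $[0,h]$ from the value $c$. So $T$ is less steep than $V_c$ at each height in $[0,a)$. Hence $V_c\le T$ and $V_c\not\equiv T$. Corollary~\ref{calib} and \eqref{EV} give $\rho'(c)<0$.

For $0<y<h$ and $0\le t\le c$ define
\[
m_y(t)=\begin{cases}t,&t\le P(y),\\ P(y)+|T'|\big(\hat\tau(t-\frac12T^2)-\tau(|T'|)\big),&t\ge P(y),\end{cases}
\qquad M(t)=\int_0^hm_y(t)\,dy .
\]
The slope of $m_y$ equals $1$ up to $P(y)$ and decreases strictly afterwards. So $M$ is concave, $M(0)=0$, and $M(c)<ch$. The energy density of $T$ is $|T'|\tau(|T'|)-P$, whence $M(c)=\cA(c)-\frac12E(T)=\cA(c)$. This proves $\rho(c)<h$.

Given $c'<c$, let $y'$ solve $P(y')=c'$, with $y'=h$ if there is no solution. Define an even function $V$ as follows. It equals $T$ on $[y',h]$. It is continued toward $y=0$ by the solution of $G(|V'|)+\frac12V^2=c'$, and it is constant once it reaches the height $\sqrt{2c'}$. Comparing slopes at equal heights gives $V\le T$, and $V(0)<a$. By Corollary~\ref{calib} and concavity,
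\[
0<\tfrac12E(V)\le\int_{y'}^h\big(|T'|\tau(|T'|)-P\big)dy+\int_{T(y')}^{\sqrt{2c'}}\hat\tau\big(c'-\tfrac12z^2\big)dz-c'y'=\cA(c')-M(c')\le\cA(c')-\frac{c'}c\cA(c).\qedhere
\]
\end{proof}

In the next lemma we return to the strip $\Omega$.

\begin{lemma}\label{gap}
Suppose that $0<m\le\tau'\le\frac{10}3m$ on $[0,\gamma_1]$. Then each $\lambda>0$ carries at most one pulse with $|\nabla u|\le\gamma_1$.
\end{lemma}
\begin{proof}
If there is such a pulse, then $\mu\iint u^2=\iint\W'|\nabla u|^2>m\iint u^2$. So $m<\mu<1\le\frac{10}3m$. Put $\bar m=\frac{13}6m$ and $s=1-\mu/\bar m$. Then $|s|<\frac7{13}$.

Let $d$ be such a pulse, or the difference of translates of two of them. It solves \eqref{diff} with $\bar f=\mu$ and $|\bar A-\bar m\,\mathrm{Id}|\le\frac7{13}\bar m$. As $x\to\infty$, $\bar A-\mathrm{Id}$ and its derivatives decay exponentially. Expand $d$ in $\cos ny$, $n$ odd, and treat $\nabla\cdot((\bar A-\mathrm{Id})\nabla d)$ as a source. Each iteration improves the decay rate by a fixed amount, until a rate $\sqrt{n^2-\mu}$ is met. Hence
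\[
d=C_de^{-\sqrt\lambda x}\cos y+o(e^{-\sqrt\lambda x}),
\]
and if $C_d=0$, then $e^{\theta x}d\in H^1(\Omega)$ for $0<\theta<\sqrt{9-\mu}$.

We claim that $C_d=0$ implies $d\equiv0$. Write the equation as $\bar m\Delta d+\mu d=-\nabla\cdot((\bar A-\bar m\,\mathrm{Id})\nabla d)$, and take the Fourier transform in $x$ along $\zeta=\xi+i\theta$. Plancherel's theorem gives
\[
\|e^{\theta x}\nabla d\|_2\le\frac7{13}\Big(\sup_{\xi\in\R,\ n\text{ odd}}Q\Big)\|e^{\theta x}\nabla d\|_2,\qquad Q=\frac{|\zeta|^2+n^2}{|\zeta^2+n^2-1+s|}.
\]
Since $|s|<\frac7{13}$, we can choose
\[
\max\Big\{\frac32,\frac{7+13s}6\Big\}<\theta^2<\frac{41+13s}{20}.
\]
For $n\ge3$ we then have $Q\le(9+\theta^2)/(8+s-\theta^2)<\frac{13}7$. For $n=1$ and $s\ge0$ we have $Q\le(\theta^2+1)/(\theta^2-s)<\frac{13}7$. For $n=1$ and $s<0$, either $|\xi|\le\theta$ and $Q\le1+\theta^{-2}\le\frac53$, or $|\zeta|^2\ge3$ and $Q\le4/(3-|s|)\le\frac{13}8$. This proves the claim.

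It follows that $C_u>0$ for each such pulse. A translation makes the constants of two pulses equal, and then the claim shows that they coincide.
\end{proof}

\section{Proof of the main results}\label{S5}
\begin{proof}[Proof of Theorem~\ref{T1}]
Boundedness was shown at the start of Section~\ref{S4}. Part (a) is Theorem~\ref{amp} and Proposition~\ref{finite}.

We next prove (c). By \eqref{zero} and \eqref{trace}, the trace of a pulse has zero energy and is not a critical point of $E_\lambda$. So $\inf E<0$ at this load and at slightly larger ones, and $\lambda<\lambda_*$.

Conversely, let $b_\lambda>0$ and $0<\lambda<\lambda_*$, so that $\inf E_\lambda<0$. By \eqref{H} and the direct method, $E_\lambda$ has a minimizer $\bar U\ge0$. Variations whose derivatives are supported where $\bar U'$ is bounded show that $\tau(\bar U')+\int_0^yf(\bar U)$ is constant. Hence $\bar U$ is a classical positive solution. If $\lambda$ carries no front, Proposition~\ref{exist} gives a pulse, with $\psi$ equal to $\bar U$ times a long cutoff in $x$. Theorem~\ref{local} covers small loads, and by Lemma~\ref{few} only finitely many of the others carry fronts.

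For (b), Proposition~\ref{ift} identifies $\cS$ with the planar set $\{(\lambda,a)\in\mathcal O:\lambda>0,\ h=\pi/2\}$. By (a), this real-analytic set has empty interior. Near each non-isolated point it therefore consists of finitely many analytically parameterized arcs through that point. Separating these arcs gives a one-dimensional manifold without boundary, with a proper finite-to-one map to $\cS$.

By Theorem~\ref{local}, the part of $\cS$ near $(0,0)$ is one end of a component of this manifold. That component is an open interval, which we parameterize by $s\in(0,\infty)$. This is $\cC$. In Model I it is the curve of \cite{H}, which is also obtained by analytic continuation.

By (a), the bounded continuous function $\lambda(s)$ takes each value finitely many times. So it has a limit $\lambda_\infty\le\lambda_*$. If $\lambda_\infty=0$, then by Lemma~\ref{small} the curve would return to its initial end, which is impossible.

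Define $L(s)$ for large $s$ as in Lemma~\ref{split}. Properness and that lemma give $L(s)\to\infty$. Every subsequential limit of $u(s)(\cdot+L(s),\cdot)$ is a front at $\lambda_\infty$ with $\varphi(0,0)=\delta$. By Lemma~\ref{front} there is only one such front, so the whole family converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Apply Theorem~\ref{amp} and Proposition~\ref{ift} to \eqref{norm}. They show that $\cS$ is analytically parameterized by $a$ in an open set $\mathcal O_0\subset(0,\infty)$. By Theorem~\ref{local}, $\mathcal O_0$ has a component $(0,\bar a)$. This proves (a).

When $\gamma_*$ exists, put $c_*=G(\gamma_*)$. By \eqref{EV} and Lemma~\ref{rho}, $\sqrt{2c_*}\notin\mathcal O_0$. Hence $\bar a\le\sqrt{2c_*}$, and \eqref{grad} gives $|\nabla u_a|<\gamma_*$ on $\cC$.

Now suppose, without assuming that $\gamma_*$ exists, that $a_n\to\bar a$ and $|\nabla u_{a_n}|\le\gamma'<\gamma_e$. Since $a_n\le\frac\pi2\gamma'\sqrt{1-\lambda(a_n)}$, the number $\bar a$ is finite and $\lambda(a_n)$ stays away from $1$. It stays away from $0$ by Lemma~\ref{small}. Pass to a subsequence with $\lambda(a_n)\to\bar\lambda$.

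Because $\bar a\notin\mathcal O_0$, Lemma~\ref{split} yields a front. Its limit $U$, rescaled, is an arch $V_c$ with $E(V_c)=0$ and $\sqrt{2c}\le\bar a$. By \eqref{EV}, $\gamma_*$ exists and $c_*\le c$. Therefore
\begin{equation}\label{end}
c=c_*,\qquad\bar a=\sqrt{2c_*},\qquad\tfrac\pi2\sqrt{1-\bar\lambda}=\ell(c_*).
\end{equation}
In particular, no such sequence exists if $I$ has no zero. This is (c).

If $\gamma_*$ exists, the argument applies to every sequence $a_n\to\bar a$. The last identity in \eqref{end} is \eqref{linf}, so $\lambda(a)\to\lambda_\infty$. As before, $L(a)\to\infty$ and $u_a(\cdot+L(a),\cdot)\to\varphi$ locally. Any local limit of $u_a$ itself lies above $U$, and by \eqref{end} it touches $U$ at the origin. It therefore equals $U$. So $u_a(0,\cdot)\to U$, and monotonicity in $x$ makes the convergence uniform.

On $\cC$, Lemma~\ref{rho} gives $h>\rho(a^2/2)>\rho(c_*)=\ell(c_*)$, that is, $\lambda(a)<\lambda_\infty$. The intermediate value theorem completes (b).

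Under \eqref{H} the set $\cS$ is controlled, so (b) occurs. If $\cC=\cS$, then $\lambda_\infty=\lambda_*$ by Theorem~\ref{T1}(c). If some pulse lies off $\cC$, then its level $c=a^2/2$ exceeds $c_*$, and Lemma~\ref{rho} gives $\ell(c)<\rho(c)<\rho(c_*)$. Take $h\in(\rho(c),\rho(c_*))$, and widen $V_c$ to half-width $h$ by inserting a constant piece at its maximum. The result has energy $2(\cA(c)-ch)<0$. This $h$ corresponds to a load larger than $\lambda_\infty$, so $\lambda_*>\lambda_\infty$. This proves (d).

In (e), Lemma~\ref{gap} shows that $\lambda(a)$ is injective. It is continuous, positive, and tends to $0$ with $a$, so it is increasing.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Yeoh}]
Here $\tau'=1+6c_1\gamma^2+15c_2\gamma^4$ and $N=c_1\gamma^3+2c_2\gamma^5$. If $3c_1^2\ge5c_2$, then $\gamma_e<\infty$ and $5c_2\gamma_e^2\le|c_1|$. So $N<0$ on $(0,\gamma_e)$, and Theorem~\ref{T2}(c) applies.

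If $3c_1^2<5c_2$, we are in Model I. By \eqref{EV},
\[
I(G^{-1}(c))=\int_0^c\frac{N(G^{-1}(\eta))}{\sqrt{2(c-\eta)}}\,d\eta .
\]
The numerator is negative up to some $\eta_0$, and then positive and increasing to infinity. For $c>\eta_0$ the integrals over $(0,\eta_0)$ and $(\eta_0,c)$ both increase with $c$, the second without bound. So $I$ has exactly one zero and is positive beyond it. By Lemma~\ref{rho}, no pulse has $a\ge\bar a$. Thus $\cC=\cS$, and parts (b) and (d) of Theorem~\ref{T2} apply.

Finally, let $k=c_1^2/c_2\le\frac12$ and $t=c_2\gamma^2/|c_1|$. Then $\tau'=1-6kt+15kt^2$, which lies in $[\frac7{10},\frac73]$ for $0\le t\le\frac23$. By Theorem~\ref{T2}(e), it is enough to show that $I>0$ at $t=\frac23$.

On this range, both $N$ and $\tau'-\tau'|_{t=1/2}$ have the sign of $2t-1$. The mean of $\tau'$ over $[t,\frac23]$, with respect to $t$, is $1+k(5t^2+\frac t3+\frac29)\in[1,\frac73]$. Substituting $t=\frac23\sin^2\phi$, we find that $I$ is at least a positive multiple of $\sqrt{3/7}\,I_+-I_-$, where
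\[
I_\pm=\int_0^{\pi/2}\sin^4\phi\,\big(\tfrac43\sin^2\phi-1\big)_\pm\,d\phi .
\]
This is positive, because $I_-=\frac{3\sqrt3}{64}-\frac\pi{72}<0.04$ and $I_+=I_-+\frac\pi{48}>0.1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $g(z)=\Lambda z^5(1-z^2)$. For large $n$ take
\[
\W_n=q-\frac{q^2}n+\frac{q^3}{n^2},\qquad b=(\lambda-1)z-g_n(z),\qquad g_n=g+\Big(\frac{2z}3\Big)^{2n+1}(9-z^2)+\beta_nz^3e^{-\beta_n^2z^2}.
\]
Then $\tau'\ge\frac25$ and $b_1=-\beta_n$. For $z\ge0$, the first two terms of $g_n$ sum to at most $C_n\min\{z^3,z^5\}$. Taking $\beta_n\ge\max\{n,2C_n\}$ gives $g_n\le\beta_nz^3$, so we are in Model I. Moreover, $g_n\to g$ in $C^1[0,\frac54]$, $g_n\ge g$ on $[0,3]$, and $\int_0^zg_n\to\infty$ for $\frac32<z\le3$.

Fix $\Lambda$ so large that, for all large $n$, we have $f(\frac54)<0$ and $f(3)<0$ for every $\lambda>0$, and $E_\lambda(\cos y)<0$ for $\lambda\le3$.

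A pulse has $f(u(0,0))\ge0$, so none has amplitude $\frac54$. Call a pulse \emph{low} if its amplitude is less than $\frac54$. All of $\cC$ is low. Low pulses have $\lambda\le1+\sup_{(0,5/4]}g_n(z)/z$, which is bounded in $n$. On the other hand, $E_\lambda(2\cos y)\to-\infty$ as $n\to\infty$ for each $\lambda$. Hence $\lambda_\infty<\lambda_*$ for large $n$.

There is $c_0>0$ such that, for all large $n$, every low pulse with $\lambda\in[2,3]$ has $\cJ(u)\ge c_0$. Indeed, these pulses are uniformly bounded in $C^{2+\alpha}$, and the proof of Lemma~\ref{tail} gives a $\delta$ independent of $n$. Since $\mathcal H=0$, we have $\cJ(u)=\iint\W_n'u_x^2\ge\frac25\iint u_x^2$. If this tended to zero along a sequence $n\to\infty$, translates would converge to an $x$-independent solution of the limiting equation with maximum $\delta$. This contradicts Lemma~\ref{tail}.

Points in the plane have zero capacity. So there are compactly supported Lipschitz functions $0\le\psi\le2$ in $\Omega$, equal to $2$ on a disc, with arbitrarily small $H^1$ norm. For large $n$, $\lambda\in[2,3]$, and $t\in[0,1]$, we have $\cJ(t\psi)\le C\|\psi\|_{H^1}^2$, where $C$ depends only on $\Lambda$. Fix $\psi$ so that this is less than $c_0$. Then take $n$ so large that also $\cJ(\psi)<0$.

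By Lemma~\ref{few}, all but finitely many $\lambda\in[2,3]$ carry no front. For these, Proposition~\ref{exist} with $\bar U=\frac54$ and a long cutoff of $\cos y$ gives a low pulse. With $\bar U=3$ and the function $\psi$ above, it gives a pulse with $\cJ<c_0$. The second pulse is not low, so it differs from the first and lies off $\cC$.
\end{proof}

\appendix
\section{Maximum principles}\label{App}
\begin{lemma}[Tails]\label{tail}
Consider a controlled family for which $(\lambda,h)$ ranges over a compact set where \eqref{sub} holds. There are $\delta,\epsilon,C>0$ such that, if $|u|\le\delta$ for $x_0\le x\le x_1$, then
\[
|u|\le C\big(e^{-\epsilon(x-x_0)}+e^{-\epsilon(x_1-x)}\big)
\]
there. In particular, $\sup|u|\le\delta$ implies $u\equiv0$. If $x_1=\infty$ and $u(x_0,\cdot)\ge0$, then $u\ge0$ for $x\ge x_0$.
\end{lemma}
\begin{proof}
We may assume that $x_1-x_0\ge1$, so that $\nabla u$ is small by interpolation. Then $u$ solves the linear equation $A(\nabla u):D^2u+(f(u)/u)u=0$, whose coefficients are close to those of $\Delta+f'(0)$. Choose $k$ with $f'(0)_+<k^2<(\pi/2h)^2$. For small $\delta$ and $\epsilon$, the functions $e^{\pm\epsilon x}\cos ky$ are positive strict supersolutions on the closed region. Compare $\pm u$ with their combinations.
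\end{proof}

\begin{lemma}[Symmetry]\label{planes}
Under \eqref{sub}, a positive decaying solution on $\Omega_h$ is a translate of a pulse. A smooth positive solution on $R_L$ with zero boundary values is even and decreasing in $|x|$ and $|y|$.
\end{lemma}
\begin{proof}
This is the moving plane method in the form of \cite{BN1}; see also \cite{Li}. Let $u^t$ be the reflection of $u$ in $\{x=t\}$ or $\{y=t\}$, and let $d=(u-u^t)_+$ beyond that line. Testing \eqref{diff} gives $\iint(\bar A\nabla d\cdot\nabla d-\bar fd^2)=0$.

On cross sections where $u$ and $u^t$ are both small, this form is coercive by \eqref{sub} and the Poincar\'e inequality. The other cross sections lie in two rectangles of fixed size. On each, the Sobolev inequality gives $\iint d^2\le C|\{d>0\}|^{1/2}\iint|\nabla d|^2$. So $d\equiv0$ whenever $\{d>0\}$ has small measure in these rectangles.

This holds for large $t$ in the first case and for $t$ near $h$ in the second. By the strong maximum principle, it also holds near any $t$ for which $u\le u^t$ and $u\not\equiv u^t$. The line can therefore be moved until it is a line of symmetry, which in the second case must be $y=0$. The Hopf lemma gives strict monotonicity. The proof on $R_L$ is the same.
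\end{proof}

The last lemma is the maximum principle of Payne and Philippin \cite{PP}.

\begin{lemma}[Gradient bound]\label{P}
Let $u$ be a smooth entire solution that has a critical point. If $P=G(|\nabla u|)+F(u)$ attains its supremum, then it does so at a critical point of $u$. In particular, a pulse satisfies
\begin{equation}\label{grad}
G(|\nabla u|)+F(u)\le F(u(0,0)).
\end{equation}
\end{lemma}
\begin{proof}
Where $\nabla u\ne0$, let $\vartheta$ be its local polar angle. The equation gives
\[
(P_y,-P_x)=A(u_x\nabla u_y-u_y\nabla u_x)=|\nabla u|^2A\nabla\vartheta .
\]
Hence $\nabla\cdot\big(|\nabla u|^{-2}(\det A)^{-1}A\nabla P\big)=0$ there. If the set of maximum points of $P$ contained no critical point, it would be both open and closed, which is impossible.

For the odd extension of a pulse, $P$ is periodic in $y$, positive on the walls, and tends to $0$ as $|x|\to\infty$. So its supremum is attained. The only critical points are the origin and its reflections.
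\end{proof}

\end{document}
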